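\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{{\rm rad}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title[Scattering for the inhomogeneous NLS]{Scattering for the focusing NLS with a spatially growing nonlinearity from the mass-critical to the energy-critical exponent}
\author{Claude}
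\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of $i\partial_tu+\Delta u=-|x|^b|u|^{p-1}u$ in $\R^N$, where $N\geq2$, $b>0$ and $p>1+\frac{2b}{N-1}$. We prove that solutions below the ground state are global and scatter for every $p$ between the mass-critical and the energy-critical exponents, both included. This removes the restriction $p>\frac{N+4}{N}+\frac{2b}{N-1}$ from the inter-critical scattering theorem of Dinh, Majdoub and Saanouni, and settles the two critical cases. In the mass-critical case the data may lie in $L^2$, and the space-time bound is polynomial in the inverse distance to the threshold. The main tool is a finite-difference virial identity, which gives a Morawetz estimate at the scaling of the mass. No concentration-compactness argument is used.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We are concerned with the long time behavior of solutions to the focusing inhomogeneous nonlinear Schr\"odinger equation
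\begin{equation}\label{INLS}
i\partial_tu+\Delta u=-|x|^b|u|^{p-1}u,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R_+\times\R^N,
\end{equation}
with $N\geq2$, $b>0$ and $p>1$. Equations with a variable coefficient in front of the nonlinearity describe laser beams in inhomogeneous media; see \cite{DMS} for references.

For $b\leq0$, scattering below the ground state has been studied extensively. When $b=0$, we mention \cite{KTV,KVZ,Dodson} for the mass-critical equation, \cite{DM,ADM} for the inter-critical one, and \cite{KM,SZ} for the energy-critical one. For decaying coefficients ($b<0$), the three regimes are treated in \cite{LMZ}, \cite{CFGM} and \cite{CL,Park} respectively.

When $b>0$ the coefficient is unbounded, and the potential energy is controlled through the decay of radial functions. The Cauchy problem in $H^1_\rad(\R^N)$ was studied by Chen and Guo \cite{CG} and then by Dinh, Majdoub and Saanouni \cite{DMS}. Standing waves were recently considered in \cite{MS}. Solutions conserve the mass and the energy
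\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac{P(u)}{p+1},\qquad\text{where } P(u):=\int|x|^b|u|^{p+1}dx .
\]
The scaling $u\mapsto\lambda^{\frac{2+b}{p-1}}u(\lambda^2t,\lambda x)$ preserves \eqref{INLS} and the norm of $\dot H^{\gamma_c}$, where
\[
\gamma_c:=\frac N2-\frac{2+b}{p-1}.
\]
The equation is mass-critical if $\gamma_c=0$, inter-critical if $0<\gamma_c<1$, and energy-critical if $\gamma_c=1$. For $\gamma_c>0$ we put $\sigma_c:=(1-\gamma_c)/\gamma_c$.

Suppose that $p>1+\frac{2b}{N-1}$ and $\gamma_c<1$. The ground state $Q$ is then the unique positive radial $H^1$ solution of
\[
-\Delta Q+Q-|x|^bQ^p=0 .
\]
In the inter-critical case, it is shown in \cite{DMS} that radial data with
\begin{equation}\label{cond}
E(u_0)M(u_0)^{\sigma_c}<E(Q)M(Q)^{\sigma_c},\qquad
\|\nabla u_0\|_{L^2}\|u_0\|_{L^2}^{\sigma_c}<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^{\sigma_c}
\end{equation}
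give global solutions. The main theorem there \cite[Theorem 1.2]{DMS} states that these solutions scatter if, in addition, $p>\frac{N+4}{N}+\frac{2b}{N-1}$. To our knowledge this is the best large data scattering result for $b>0$. It leaves open the range
\begin{equation}\label{gap}
\max\Big\{\frac{N+4+2b}{N},\,1+\frac{2b}{N-1}\Big\}<p\leq\frac{N+4}{N}+\frac{2b}{N-1},
\end{equation}
which is nonempty for all $N$ and $b$, as well as both critical exponents. Our first result closes the gap \eqref{gap}.

\begin{theorem}[Inter-critical scattering]\label{theo-inter}
Let $N\geq2$, $b>0$, $p>\max\{\frac{N+4+2b}{N},1+\frac{2b}{N-1}\}$, and $p<\frac{N+2+2b}{N-2}$ if $N\geq3$. If $u_0\in H^1_\rad(\R^N)$ satisfies \eqref{cond}, then the global solution of \eqref{INLS} obeys $\int_0^\infty P(u(t))dt<\infty$ and scatters in $H^1$: there is $u^+\in H^1_\rad(\R^N)$ with
\[
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u^+\|_{H^1}=0 .
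\]
\end{theorem}

The next two results treat the endpoints.

\begin{theorem}[Mass-critical scattering]\label{theo-mass}
Let $N\geq2$, $0<b<2(N-1)$, and $p=\frac{N+4+2b}{N}$. Let $u_0\in L^2_\rad(\R^N)$ satisfy $\|u_0\|_{L^2}\leq(1-\rho)\|Q\|_{L^2}$ for some $\rho\in(0,1)$. Then \eqref{INLS} has a unique solution $u\in C([0,\infty),L^2_\rad)$ with $P(u)\in L^1_\loc([0,\infty))$. This solution satisfies
\begin{equation}\label{poly}
\int_0^\infty\!\!\int|x|^b|u|^{p+1}dxdt\leq C(N,b)\,\rho^{-1-\max\{2,\frac{2N}{2N-2-b}\}}
\end{equation}
and scatters in $L^2$. If $u_0\in H^1_\rad(\R^N)$, it scatters in $H^1$.
\end{theorem}

\begin{remark}
For this value of $p$, the condition $b<2(N-1)$ is the same as $p>1+\frac{2b}{N-1}$. The standing wave $e^{it}Q$ shows that the thresholds in Theorems \ref{theo-inter} and \ref{theo-mass} are sharp.
\end{remark}

\begin{theorem}[Energy-critical scattering]\label{theo-ener}
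Let $N\geq3$, $b>0$, $p=\frac{N+2+2b}{N-2}$, and
\[
W(x)=\Big(1+\frac{|x|^{2+b}}{(N+b)(N-2)}\Big)^{-\frac{N-2}{2+b}} .
\]
If $u_0\in H^1_\rad(\R^N)$ satisfies $E(u_0)<E(W)$ and $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, then the solution of \eqref{INLS} is global and scatters in $H^1$.
\end{theorem}

\begin{remark}
For the energy-critical exponent, scattering was obtained in \cite{DMS} only for small data.
\end{remark}

\begin{remark}
The three theorems cover all exponents with $0\leq\gamma_c\leq1$ and $p>1+\frac{2b}{N-1}$. If $\gamma_c>1$ or $p<1+\frac{2b}{N-1}$, then $P$ is unbounded on the unit ball of $H^1_\rad$ (see \cite[Section 2]{DMS}). If $\gamma_c<0$ and $p>1+\frac{2b}{N-1}$, rescaling $e^{it}Q$ gives non-scattering solutions with arbitrarily small $H^1$ norm. We do not treat the borderline $p=1+\frac{2b}{N-1}$, which is also excluded from the construction of $Q$ in \cite{DMS}.
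\end{remark}

Theorems \ref{theo-inter} and \ref{theo-mass} are proved together. The argument of \cite{DMS}, which follows \cite{Tao-04,DM,ADM}, truncates the virial identity in space and bounds $\int_0^TP(u)dt$ by a positive power of $T$. We instead replace the generator of dilations by an average of difference quotients of the dilation group. The resulting quantity is bounded by the mass alone. We show that the errors in its time derivative can be absorbed, and obtain a bound independent of $T$. For Theorem \ref{theo-ener}, we prove a Morawetz estimate with weight $|x|^{2-\eps}$, which is coercive below $W$, and we trace every concentration of $u$ back to a concentration of the free evolution.

Several ingredients have earlier sources. Bounded functions of the generator of dilations were used as propagation observables by Soffer \cite{Soffer}. Absorbing the truncation errors of a Morawetz estimate at the $L^2$ level is central to the work of Dodson \cite{Dodson}. Weighted estimates of the type in Lemma \ref{lem-stri} appear in \cite{KTV,KVZ,KoTr}. Lemma \ref{lem-ext} propagates incoming and outgoing waves in opposite time directions, as in \cite{Tao-04,KTV}, and Lemma \ref{lem-dyadic} uses frequency-dependent time intervals, as in \cite{BGT}. The separation of the distant past in Lemma \ref{lem-pred} and the counting of scales in Lemma \ref{lem-chain} are adapted from the defocusing arguments of Bourgain \cite{Bourgain} and Tao \cite{Tao-05}.

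Section \ref{S2} contains the linear estimates and a scattering criterion. In Section \ref{S3} we estimate solutions away from the origin. Theorems \ref{theo-inter} and \ref{theo-mass} are proved in Section \ref{S4}, and Theorem \ref{theo-ener} in Section \ref{S5}.

\section{Local theory and weighted Strichartz estimates}\label{S2}

From now on $p>1+\frac{2b}{N-1}$, $0\leq\gamma_c\leq1$, and $u_0\neq0$. We view radial functions as functions of $r=|x|$, and write
\[
\alpha:=p-1,\qquad V:=|x|^b|u|^\alpha,\qquad F(u):=|x|^b|u|^\alpha u,\qquad \nu:=\frac{N-2}{2},
\]
\[
d:=N-\frac{2b}{\alpha}\in(1,N),\qquad \kappa:=\frac{d\alpha}{2}=2+\alpha\gamma_c,\qquad \mu:=\frac{\kappa}{p+1}.
\]

\subsection{Known results}
We use the radial Sobolev inequalities \cite{Strauss,CO}
\begin{equation}\label{radial}
|x|^{\frac N2-s}|f(x)|\lesssim\|\nabla f\|_{L^2}^s\|f\|_{L^2}^{1-s},\qquad f\in H^1_\rad,
\end{equation}
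valid for $\frac12\leq s<1$, and for $s=1$ if $N\geq3$. We also use Hardy's inequality
\begin{equation}\label{hardy}
\int|x|^{c-m}|G|^mdx\lesssim\int|x|^c|\nabla G|^mdx,\qquad 1\leq m<N+c,
\end{equation}
for radial $G$, locally absolutely continuous in $r>0$, with $\liminf_{r\to\infty}|G(r)|=0$.

The following facts are taken from \cite[Sections 2, 3 and 5.3]{DMS}.

(a) For $u_0\in H^1_\rad$ there is a maximal solution $u\in C([0,T^*),H^1_\rad)\cap C^1([0,T^*),H^{-1})$, and it conserves mass and energy. If $\gamma_c<1$, it is unique, and $T^*<\infty$ forces $\|u(t)\|_{H^1}\to\infty$. If $\gamma_c=1$, it is unique in $L^{q_*}_\loc([0,T^*),W^{1,m_*})$, where $(q_*,m_*)=(\frac{2N}{N-2},\frac{2N^2}{N^2-2N+4})$. In that case $F(u)\in L^{q_*'}_\loc([0,T^*),W^{1,m_*'})$, and $T^*<\infty$ forces $\|u\|_{L^{q_*}([0,T^*),W^{1,m_*})}=\infty$.

(b) Put $\cN(f):=\|\nabla f\|_{L^2}^{\gamma_c}\|f\|_{L^2}^{1-\gamma_c}$. When $\gamma_c=1$, put $Q:=W$ and omit all mass factors. The Pohozaev identity and the sharp Gagliardo--Nirenberg (or Sobolev) inequality read
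\begin{equation}\label{GN}
\mu P(Q)=\|\nabla Q\|_{L^2}^2,\qquad
\mu P(f)\leq\Big(\frac{\cN(f)}{\cN(Q)}\Big)^\alpha\|\nabla f\|_{L^2}^2\quad\text{for } f\in H^1_\rad .
\end{equation}

These facts imply the usual trapping property.

\begin{lemma}\label{lem-trap}
Let $u_0\in H^1_\rad$ satisfy the assumptions of Theorem \ref{theo-inter}, \ref{theo-mass} or \ref{theo-ener}. Then $u$ is bounded in $H^1$, and for some $\rho\in(0,1)$ (the given one if $\gamma_c=0$),
\begin{equation}\label{trap}
\cN(u(t))\leq(1-\rho)\cN(Q),\qquad 0\leq t<T^*.
\end{equation}
In particular, $T^*=\infty$ if $\gamma_c<1$.
\end{lemma}

\begin{proof}
If $\gamma_c=0$, then \eqref{trap} is conservation of mass, and \eqref{GN} gives $2E(u_0)\geq(1-(1-\rho)^\alpha)\|\nabla u(t)\|_{L^2}^2$. If $\gamma_c>0$, set $\lambda(t)=(\cN(u(t))/\cN(Q))^{1/\gamma_c}$. By \eqref{GN},
\[
\frac{\lambda^2}{2}-\frac{\lambda^\kappa}{\kappa}\leq\frac{E(u_0)M(u_0)^{\sigma_c}}{\cN(Q)^{2/\gamma_c}}<\frac{E(Q)M(Q)^{\sigma_c}}{\cN(Q)^{2/\gamma_c}}=\frac12-\frac1\kappa .
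\]
Thus the continuous function $\lambda$ avoids a neighborhood of $1$. Since $\lambda(0)<1$, the claims follow.
\end{proof}

\subsection{Weighted Strichartz estimates}
For a real number $n\in[1,N]$ and $1\leq m\leq\infty$, let
\[
\|f\|_{X_n^m}:=\big\||x|^{(N-n)(\frac12-\frac1m)}f\big\|_{L^m(\R^N)} .
\]
We call $(q,m)$ \emph{$n$-admissible} if $2<q\leq\infty$, $2\leq m\leq\infty$ and $\frac2q=n(\frac12-\frac1m)$. Let $\Pi$ be the projection, in the angular variable, onto spherical harmonics of degree at most one. It is bounded on every $X^m_n$ and commutes with $e^{it\Delta}$. It fixes radial functions and their first derivatives.

\begin{lemma}\label{lem-stri}
Let $n,\tilde n\in[1,N]$, $f=\Pi f$ and $G=\Pi G$. Then
\begin{align}
|e^{it\Delta}f(x)|&\lesssim|t|^{-\frac N2}\int\Big(1+\frac{|x||z|}{|t|}\Big)^{-\frac{N-1}{2}}|f(z)|dz,\label{kernel}\\
\|e^{it\Delta}f\|_{X_n^m}&\lesssim|t|^{-n(\frac12-\frac1m)}\|f\|_{X_n^{m'}},\qquad 2\leq m\leq\infty.\label{disp}
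\end{align}
If $(q,m)$ is $n$-admissible, $(\tilde q,\tilde m)$ is $\tilde n$-admissible, and $t_0$ belongs to the interval $I$, then
\begin{equation}\label{stri}
\Big\|e^{i(t-t_0)\Delta}f+\int_{t_0}^te^{i(t-s)\Delta}G(s)ds\Big\|_{L^q(I,X_n^m)}\lesssim\|f\|_{L^2}+\|G\|_{L^{\tilde q'}(I,X_{\tilde n}^{\tilde m'})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=f_0(r)Y$, where $Y$ is a spherical harmonic of degree $\ell\in\{0,1\}$. The explicit formula for the propagator gives
\[
|e^{it\Delta}f|=\frac{|Y|}{2|t|}\Big|\int_0^\infty e^{\frac{is^2}{4t}}(rs)^{-\nu}J_{\nu+\ell}\Big(\frac{rs}{2|t|}\Big)f_0(s)s^{N-1}ds\Big| .
\]
The Bessel functions satisfy $|J_{\nu+\ell}(z)|\lesssim z^\nu(1+z)^{-\nu-1/2}$, which proves \eqref{kernel}.

As $0\leq N-n\leq N-1$, the kernel in \eqref{kernel} is at most $|t|^{-n/2}(|x||z|)^{-(N-n)/2}$. This is \eqref{disp} for $m=\infty$. Now $\|f\|_{X_n^m}$ is the norm of $|x|^{(N-n)/2}f$ in $L^m(|x|^{n-N}dx)$, so the Riesz--Thorin theorem gives \eqref{disp} in general. For the same reason, the operators $|x|^{(N-n)/2}e^{it\Delta}\Pi:L^2\to L^2(|x|^{n-N}dx)$ satisfy the energy and decay hypotheses of Keel and Tao \cite[Theorem 1.2]{KT}, with decay rate $n/2$. This yields the homogeneous part of \eqref{stri}. The inhomogeneous part follows by duality and the Christ--Kiselev lemma \cite{CK}, because $\tilde q'<2<q$.
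\end{proof}

The choice $n=d$ matches the nonlinearity exactly. Write $X:=X_d^{p+1}$ and $X':=X_d^{(p+1)'}$. Then
\[
\|f\|_X^{p+1}=P(f),\qquad \||x|^bG\|_{X'}=\|G\|_{L^{(p+1)'}(|x|^bdx)} .
\]
For radial $f_1,f_2$ and $f$, H\"older's inequality therefore gives
\begin{equation}\label{nonlin}
\|F(f_1)-F(f_2)\|_{X'}\lesssim(\|f_1\|_X+\|f_2\|_X)^\alpha\|f_1-f_2\|_X,\qquad
\|\nabla F(f)\|_{X'}\lesssim\|f\|_X^\alpha\|\nabla f\|_X .
\end{equation}
In the second estimate, the term in which the derivative falls on $|x|^b$ is handled, as in \cite{DMS}, by Hardy's inequality: apply \eqref{hardy} with $G=|f|^\alpha f$, $c=b$ and $m=(p+1)'<2$.

\subsection{A scattering criterion}
From here to the end of Section \ref{S4}, we assume $\gamma_c<1$, and $u$ is a solution as in Lemma \ref{lem-trap} unless stated otherwise. Implicit constants depend only on $N,b,p$ and $\sup_t\|u(t)\|_{H^1}$. When $\gamma_c=0$, only the bound $M(u)\leq M(Q)$ enters, and they depend on $N$ and $b$ alone. We put
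\[
S(I):=\int_IP(u(t))dt .
\]

\begin{lemma}\label{lem-crit}
{\rm(i)} If $I$ is compact and $(q,m)$ is $n$-admissible with $q<\infty$, then $\|u\|^q_{L^q(I,X_n^m)}\lesssim1+S(I)$.

{\rm(ii)} If $S([0,\infty))<\infty$, then $u$ scatters in $H^1$.
\end{lemma}

\begin{proof}
Let $q_0=2/\mu$ and $k=\frac{p+1}{1-\gamma_c}$. The pair $(q_0,p+1)$ is $d$-admissible, and $\frac1{q_0'}=\frac\alpha k+\frac1{q_0}$. We have $\|u\|_{L^k(I,X)}^k\lesssim S(I)$, since either $\gamma_c=0$ and $k=p+1$, or $k>p+1$ and $P(u(t))\lesssim1$.

(i) Fix a small $\eps>0$ and split $I$ into $O(1+S(I))$ intervals $J$ with $\|u\|_{L^k(J,X)}\leq\eps$. By \eqref{stri} and \eqref{nonlin},
\[
\|u\|_{L^{q_0}(J,X)}+\|u\|_{L^q(J,X_n^m)}\lesssim\|u_0\|_{L^2}+\eps^\alpha\|u\|_{L^{q_0}(J,X)} .
\]
The last norm is finite, so the left side is $O(1)$. Now sum the $q$th powers.

(ii) Choose $J=[T,\infty)$ with $\|u\|_{L^k(J,X)}\leq\eps$, and let
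\[
\Phi(w)(t)=e^{i(t-T)\Delta}u(T)+i\int_T^te^{i(t-s)\Delta}F(w(s))ds .
\]
By \eqref{disp} and the Hardy--Littlewood--Sobolev inequality, the Duhamel operator maps $L^{k/p}(J,X')$ to $L^k(J,X)$. Since $u=\Phi(u)$, we get $\|\Phi(0)\|_{L^k(J,X)}\leq2\eps$. By \eqref{nonlin}, $\Phi$ is a contraction on the radial functions in the ball of radius $3\eps$ of $L^k(J,X)$. Hence the iterates $w_j=\Phi^j(0)$ converge to $u$. They satisfy
\[
\|w_{j+1}\|_{L^{q_0}(J,X)}+\|\nabla w_{j+1}\|_{L^{q_0}(J,X)}\lesssim\|u(T)\|_{H^1}+\eps^\alpha\big(\|w_j\|_{L^{q_0}(J,X)}+\|\nabla w_j\|_{L^{q_0}(J,X)}\big),
\]
so these norms stay bounded. By weak compactness, $u,\nabla u\in L^{q_0}(J,X)$. Thus $F(u),\nabla F(u)\in L^{q_0'}(J,X')$, and \eqref{stri} with $(q,m)=(\infty,2)$ shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\section{Estimates away from the origin}\label{S3}

The function $v:=r^{\frac{N-1}{2}}u$ solves
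\begin{equation}\label{eq-v}
i\partial_tv+\partial_r^2v=\Big(\frac{(N-1)(N-3)}{4r^2}-V\Big)v,\qquad V=r^{-a}|v|^\alpha,\qquad a:=\frac{(N-1)\alpha}{2}-b .
\end{equation}
The assumption $p>1+\frac{2b}{N-1}$ means that $a>0$. We set
\[
\delta:=\tfrac12\min\{1,a\}
\]
and claim that
\begin{equation}\label{point}
r^2V\lesssim1+\big(r^2|v|^4\big)^{1-\delta}.
\end{equation}
Note that $\alpha+2a=2\kappa\geq4$ and $4-2a\leq4(1-\delta)$. If $\gamma_c=0$, then $\alpha=4-2a$ and $r^2V=(r^{1/2}|v|)^{4-2a}$, which gives \eqref{point}. Suppose that $\gamma_c>0$. For $r\geq1$, the bound $|v|\lesssim1$ gives $r^2V\lesssim(r^{1/2}|v|)^{\max\{4-2a,0\}}$. For $r\leq1$, we have $r^2V=(r^{N/2-\gamma_c}|u|)^\alpha\lesssim1$ by \eqref{radial} with $s=\max\{\gamma_c,\frac12\}$. This proves \eqref{point}.

Thus, away from the origin, \eqref{eq-v} behaves like a mass-subcritical equation on the line. To use this we need a local Strichartz estimate with no loss of derivatives.

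\begin{lemma}\label{lem-ext}
Let $R>0$ and let $J$ be a compact interval with $|J|\leq R^2$. If $w\in C(J,H^1(R/2,\infty))$ solves $i\partial_tw+\partial_r^2w=G$ for $r>R/2$, then
\[
\|w\|_{L^4(J,L^\infty(R,\infty))}\lesssim\|w\|_{L^\infty(J,L^2(R/2,\infty))}+\|G\|_{L^1(J,L^2(R/2,\infty))}.
\]
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Let $\chi$ be smooth, with $\chi=0$ for $r\leq\frac58$ and $\chi=1$ for $r\geq\frac34$. On the whole line,
\[
(i\partial_t+\partial_r^2)(\chi w)=\chi G+H,\qquad H=2\partial_r(\chi'w)-\chi''w .
\]
Take a smooth partition $1=m_0+m_++m_-$, with $m_0$ supported in $|\xi|\leq2$ and $m_\pm$ in $\pm\xi\geq1$. Bernstein's inequality controls $m_0(D)(\chi w)$. For $m_+(D)(\chi w)$ we use Duhamel's formula from the right endpoint of $J$, and for $m_-(D)(\chi w)$ from the left endpoint. The free waves and the terms containing $\chi G$ are bounded by the one-dimensional estimate $\|e^{it\partial_r^2}f\|_{L^4L^\infty}\lesssim\|f\|_{L^2}$.

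On $r\geq1$, the terms containing $H$ involve the kernels
\[
k_\pm(\tau,z)=\frac1{2\pi}\int e^{i(z\xi-\tau\xi^2)}m_\pm(\xi)d\xi
\]
only for $z\geq\frac14$ and $\pm\tau\leq0$. There the derivative of the phase is $z+2|\tau\xi|$, and $|\partial_\xi^j(z+2|\tau\xi|)^{-1}|\lesssim_j|\xi|^{-j}$. Three integrations by parts give $|k_\pm|+|\partial_zk_\pm|\lesssim1$. After moving the derivative in $H$ onto the kernel, these terms are bounded pointwise by $C\int_J\|w(s)\|_{L^1(1/2,1)}ds$, which suffices.
\end{proof}

\begin{proposition}\label{prop-ext}
For every $R>0$ and every compact interval $J\subset[0,\infty)$,
\[
\cL(J,R):=\int_J\sup_{r\geq R}|v(t,r)|^4dt\lesssim1+R^{-2}|J| .
\]
\end{proposition}

\begin{proof}
If $|J'|\leq R^2$, then Lemma \ref{lem-ext}, \eqref{eq-v}, \eqref{point}, conservation of mass and H\"older's inequality in time give
\[
\cL(J',R)^{1/4}\leq C_0\Big(1+(R^{-2}|J'|)^\delta\cL(J',R/2)^{1-\delta}\Big)
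\]
with some $C_0\geq1$. Put $L=8(2C_0)^4$. Split $J$ into at most $1+L^{-1}\cL(J,R/2)+L^{1/\delta}R^{-2}|J|$ intervals $J'$ such that $\cL(J',R/2)\leq L$ and $|J'|\leq L^{-1/\delta}R^2$. On each of them $\cL(J',R)\leq L/8$. Summing, we get
\[
\cL(J,R)\leq\tfrac18\cL(J,R/2)+C(1+R^{-2}|J|).
\]
By iteration,
\[
\cL(J,R)\leq8^{-j}\cL(J,2^{-j}R)+C\sum_{l=0}^{j-1}8^{-l}(1+4^lR^{-2}|J|).
\]
Since $v$ is bounded by \eqref{radial}, the first term tends to zero as $j\to\infty$.
\end{proof}

We restate this in the variable $y=\log r$. Define
\[
\Gamma(t,y):=e^{2y}V(t,e^y),\qquad B(t,y):=\sup_{z\in\R}e^{-2|y-z|}\Gamma(t,z).
\]
Then
\begin{equation}\label{B-slow}
\Gamma\leq B,\qquad B(t,y)\leq e^{2|y-z|}B(t,z).
\end{equation}

\begin{corollary}\label{cor-B}
If $|J|\leq2e^{2y}$, then
\begin{equation}\label{B-short}
e^{-2y}\int_JB(t,y)dt\lesssim(e^{-2y}|J|)^\delta .
\end{equation}
Moreover, there is a function $\Theta\geq0$ such that, for all compact intervals $I$,
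\begin{equation}\label{B-long}
B(t,y)\lesssim\nu^2+e^{2y}\Theta(t),\qquad\int_I\Theta\,dt\lesssim1+S(I).
\end{equation}
\end{corollary}

\begin{proof}
For $j\in\mathbb Z$, \eqref{point} and Proposition \ref{prop-ext} give
\[
\int_J\sup_{j\leq z\leq j+1}\Gamma(t,z)dt\lesssim|J|+|J|^\delta\big(e^{2j}\cL(J,e^j)\big)^{1-\delta}\lesssim|J|+|J|^\delta e^{2(1-\delta)j}.
\]
Multiplying by $e^{-2|y-j|}$ and summing over $j$ proves \eqref{B-short}.

Since $e^{-2|y-z|}e^{2z}\leq e^{2y}$, it suffices to prove \eqref{B-long} with $\Gamma$ in place of $B$. If $N\geq3$, then $\nu\geq\frac12$, and by \eqref{point} we may take $\Theta=\|u\|_{X_1^\infty}^4$. If $N=2$, then $1<d<2$ and we take $\Theta=\|u\|_{X_d^\infty}^{4/d}$. Indeed, $V\leq\|u\|_{X_d^\infty}^\alpha$, and either $\gamma_c=0$ and $\alpha=4/d$, or $\alpha>4/d$ and $\|u\|_{X_d^\infty}\lesssim1$ by \eqref{radial} with $s=d/2$. In both cases Lemma \ref{lem-crit}(i) bounds $\int_I\Theta\,dt$.
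\end{proof}

\section{Morawetz estimate and scattering}\label{S4}

The goal of this section is the following bound.

\begin{proposition}[Morawetz estimate]\label{prop-mora}
With $\rho$ as in \eqref{trap}, we have $S([0,\infty))\lesssim\rho^{-1-1/\delta}$.
\end{proposition}

To simplify the formulas, we divide Lebesgue measure on $\R^N$ by the area of the unit sphere. This does not affect \eqref{GN} or \eqref{trap}. Set
\[
g(t,y):=e^{\nu y}u(t,e^y),\qquad g^\eta(t,y):=g(t,y+\eta),\qquad\beta:=p+1-\kappa .
\]
Then $\Gamma=e^{\beta y}|g|^\alpha$ and, with $g'=\partial_yg$,
\begin{equation}\label{eq-g}
ie^{2y}\partial_tg+g''-\nu^2g+\Gamma g=0,
\end{equation}
\[
M(u)=\int e^{2y}|g|^2dy,\qquad\|\nabla u\|_{L^2}^2=\int|g'|^2+\nu^2|g|^2dy,\qquad P(u)=\int\Gamma|g|^2dy .
\]
When $N=2$, $g$ need not be in $L^2(\R)$, but then $\nu g=0$.

\subsection{A finite-difference virial identity}
Let $U_\eta f(x)=e^{N\eta/2}f(e^\eta x)$ be the unitary dilation group, and let $\langle f_1,f_2\rangle=\int f_1\overline{f_2}\,dx$. In the variable $y$, the function $U_\eta u$ corresponds to $e^\eta g^\eta$. Define
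\[
\cM_\eta(t):=\ima\langle U_\eta u,u\rangle,\qquad
\cD_\eta(t):=\rea\int g'\,\overline{(g^\eta)'}+\nu^2g\,\overline{g^\eta}\,dy,\qquad
\cR_\eta(t):=\int\Gamma|g^\eta-g|^2dy .
\]

\begin{lemma}[Virial identity]\label{lem-viri}
For $0<|\eta|\leq1$,
\begin{equation}\label{viri}
\frac{1}{2\sinh\eta}\frac{d}{dt}\cM_\eta=\cD_\eta-\mu P(u)+O\Big(|\eta|P(u)+\frac{\cR_\eta+\cR_{-\eta}}{|\eta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in C_tH^1\cap C^1_tH^{-1}$ and $U_\eta^*=U_{-\eta}$,
\[
\frac d{dt}\cM_\eta=\rea\langle-\Delta u-F(u),U_\eta u-U_{-\eta}u\rangle .
\]
We have $\rea\langle-\Delta u,U_\eta u\rangle=e^\eta\cD_\eta$ and $\cD_{-\eta}=\cD_\eta$. Hence the Laplacian contributes $2\cD_\eta\sinh\eta$.

For the nonlinear term, put $h=e^{\beta y/(p+1)}g$ and $h^\eta=h(\cdot+\eta)$. Then
\[
P(u)=\int|h|^{p+1}dy,\qquad\rea\langle F(u),U_\eta u\rangle=e^{\mu\eta}\rea\int|h|^\alpha h\,\overline{h^\eta}\,dy .
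\]
Taylor's formula gives
\[
|h^\eta|^{p+1}-|h|^{p+1}=(p+1)\rea\big(|h|^\alpha h\,\overline{(h^\eta-h)}\big)+O\big((|h|+|h^\eta|)^\alpha|h^\eta-h|^2\big),
\]
and the left side has integral zero. Moreover,
\[
|h^\eta-h|^2\lesssim e^{\frac{2\beta y}{p+1}}|g^\eta-g|^2+\eta^2|h|^2,\qquad
e^{\frac{2\beta y}{p+1}}(|h|+|h^\eta|)^\alpha\lesssim\Gamma(t,y)+\Gamma(t,y+\eta).
\]
Therefore
\[
\rea\langle F(u),U_\eta u\rangle=e^{\mu\eta}P(u)+O\big(\eta^2P(u)+\cR_\eta+\cR_{-\eta}\big).
\]
Subtract the same formula for $-\eta$, and use $\sinh(\mu\eta)/\sinh\eta=\mu+O(\eta^2)$.
\end{proof}

We will average \eqref{viri} in $\eta$. Let
\[
\varphi(\eta):=\Big(1+\frac\delta2\Big)\int_0^1\Big(1-\frac{|\eta|}{s}\Big)_+s^{\frac\delta2-1}ds .
\]
This function is nonnegative, bounded, even, nonincreasing on $[0,\infty)$, supported in $[-1,1]$, and has integral one. Its Fourier transform is
\[
\widehat\varphi(\xi)=\Big(1+\frac\delta2\Big)\int_0^1\Big(\frac{\sin(s\xi/2)}{s\xi/2}\Big)^2s^{\frac\delta2}ds,
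\qquad\text{so that}\qquad(1+|\xi|)^{-1-\frac\delta2}\lesssim\widehat\varphi(\xi)\leq1 .
\]
Fix $K\geq2$ and a compact interval $I\subset[0,\infty)$. No implicit constant below depends on them. Put $\varphi_K(\eta)=K\varphi(K\eta)$ and
\begin{equation}\label{def-D}
\cD(t):=\int\varphi_K(\eta)\cD_\eta(t)d\eta=\frac1{2\pi}\int\widehat\varphi(\xi/K)\big(|\widehat{g'}|^2+|\widehat{\nu g}|^2\big)d\xi .
\end{equation}
Since $0\leq\cD\leq\|\nabla u\|_{L^2}^2$, the quantity
\[
\Xi:=1+S(I)+\int_I\cD\,dt
\]
is finite. For $\Lambda\geq1$ we have
\begin{equation}\label{modulus}
\sup_{|\eta|\leq1/\Lambda}\|g^\eta-g\|_{L^2_y}+\Lambda^{-1}\|\nu g\|_{L^2_y}\lesssim\omega(\Lambda)\cD^{1/2},\qquad
\omega(\Lambda):=\Lambda^{-1}\Big(1+\frac\Lambda K\Big)^{\frac12+\frac\delta4}.
\end{equation}
Both bounds follow from Plancherel's theorem. For the first, $\min\{\Lambda^{-2},\xi^{-2}\}(1+|\xi|/K)^{1+\delta/2}$ is largest at $|\xi|=\Lambda$. For the second, $\nu^2\lesssim\widehat\varphi(\xi/K)(\xi^2+\nu^2)$.

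\subsection{The error term}
Introduce
\[
\|G\|_B^2:=\int_I\int B|G|^2dydt,\qquad Z(\Lambda):=\sup_{|\eta|\leq1/\Lambda}\|g^\eta-g\|_B .
\]
By \eqref{B-slow}, translations in $y$ by at most $1$ are uniformly bounded for $\|\cdot\|_B$. By \eqref{B-long}, \eqref{modulus} and conservation of mass,
\begin{equation}\label{g-B}
Z(\Lambda)^2\lesssim\|g\|_B^2\lesssim\int_I\|\nu g\|_{L^2_y}^2dt+\int_I\Theta\,dt\lesssim\Xi .
\end{equation}
We will improve this to $Z\lesssim Y$, where
\[
Y(\Lambda):=\Lambda^{-\frac\delta2}\big(\Lambda^{\frac12}\omega(\Lambda)\Xi^{\frac12}+1\big)
=\Lambda^{-\frac\delta4}\Big(\frac1\Lambda+\frac1K\Big)^{\frac12+\frac\delta4}\Xi^{\frac12}+\Lambda^{-\frac\delta2}.
\]

\begin{lemma}\label{lem-dyadic}
Let $\psi\in C_c^\infty(-1,1)$ have integral zero, and let $\psi_\Lambda(z)=\Lambda\psi(\Lambda z)$. For all $\Lambda\geq1$ and $0<\theta\leq1$,
\[
\|\psi_\Lambda*g\|_B\lesssim_\psi\theta^{-\frac12}Y(\Lambda)+(\theta/\Lambda)^{\frac\delta2}Z(\Lambda).
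\]
\end{lemma}

\begin{proof}
{\bf Step 1. The equation for $G:=\psi_\Lambda*g$.} Let $\widetilde\psi_\Lambda(z)=e^{2z}\psi_\Lambda(z)$. Multiply \eqref{eq-g} by $e^{-2y}$, convolve with $\psi_\Lambda$, and multiply by $e^{2y}$. This gives $ie^{2y}\partial_tG+G''=H_1+H_2$, with
\[
H_1=(\psi_\Lambda-\widetilde\psi_\Lambda)''*g+\nu^2\widetilde\psi_\Lambda*g,\qquad
H_2=-e^{2y}\,\psi_\Lambda*\big(e^{(\beta-2)y}|g|^\alpha g\big).
\]
The kernels $\Lambda\psi_\Lambda$, $(\psi_\Lambda)'$ and $(\psi_\Lambda-\widetilde\psi_\Lambda)''$ have integral zero, support in $[-1/\Lambda,1/\Lambda]$, and $L^1$ norm $O(\Lambda)$. Hence \eqref{modulus} yields
\begin{equation}\label{H1}
\Lambda\|G\|_{L^2_y}+\|G'\|_{L^2_y}+\|H_1\|_{L^2_y}\lesssim\Lambda\omega(\Lambda)\cD^{1/2}.
\end{equation}
Since $\int\psi=0$, we may subtract the value at $y$ of the function being convolved in $H_2$. With \eqref{B-slow}, this gives
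\[
|H_2|\lesssim BH_3,\qquad H_3:=\Lambda\int_{|\eta|\leq1/\Lambda}|g^\eta-g|d\eta+\Lambda^{-1}|g| .
\]
By Minkowski's inequality and \eqref{g-B},
\begin{equation}\label{H3}
\|H_3\|_B^2\lesssim Z(\Lambda)^2+\Lambda^{-2}\Xi\leq Z(\Lambda)^2+\Lambda\omega(\Lambda)^2\Xi .
\end{equation}

{\bf Step 2. Local mass.} Let $\chi\in C_c^\infty(-1,2)$ be real, with $\chi=1$ on $[0,1]$. For $j\in\mathbb Z$ put
\[
\chi_j=\chi(\cdot-j),\qquad\|\cdot\|_j=\|\cdot\|_{L^2(j-1,j+2)},\qquad B_j(t)=B(t,j),\qquad A_j(t)=\|e^y\chi_jG(t)\|_{L^2_y}.
\]
Conservation of mass gives $A_j\lesssim1$, and \eqref{B-slow} gives
\begin{equation}\label{sum-j}
\|G\|_B^2\lesssim\sum_je^{-2j}\int_IB_jA_j^2dt .
\end{equation}
From the equation for $G$,
\[
\frac12\frac d{dt}A_j^2=\ima\int\big(2\chi_j'G'+\chi_j(H_1+H_2)\big)\chi_j\overline G\,dy .
\]
As $\|\chi_jG\|_{L^2_y}\lesssim e^{-j}A_j$, the Lipschitz function $A_j$ satisfies, almost everywhere,
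\begin{equation}\label{dA}
|\partial_tA_j|\lesssim e^{-j}\big(\|G'\|_j+\|H_1\|_j+B_j\|H_3\|_j\big).
\end{equation}

{\bf Step 3. Summation.} Let $\ell_j=\theta e^{2j}/\Lambda$. By \eqref{B-short}, the indices with $\ell_j>|I|$ contribute to \eqref{sum-j} at most
\[
C\sum_{\ell_j>|I|}(e^{-2j}|I|)^\delta\lesssim(\theta/\Lambda)^\delta .
\]
If $\ell_j\leq|I|$, split $I$ into intervals $J$ with $\ell_j\leq|J|\leq2\ell_j$. On each of them, \eqref{B-short} gives
\[
e^{-2j}\int_JB_jdt\lesssim(\theta/\Lambda)^\delta\leq1 .
\]
By this bound, \eqref{dA} and the Cauchy--Schwarz inequality,
\begin{align*}
\sup_JA_j^2&\lesssim\frac1{|J|}\int_JA_j^2dt+\Big(\int_J|\partial_tA_j|dt\Big)^2\\
&\lesssim\int_J\Big(\frac\Lambda\theta\|G\|_j^2+\frac\theta\Lambda\big(\|G'\|_j^2+\|H_1\|_j^2\big)+B_j\|H_3\|_j^2\Big)dt .
\end{align*}
Multiply the last two displays, and sum over $J$ and $j$. Using \eqref{H1} and \eqref{H3}, we arrive at
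\[
\|G\|_B^2\lesssim(\theta/\Lambda)^\delta\big(1+\theta^{-1}\Lambda\omega(\Lambda)^2\Xi+Z(\Lambda)^2\big),
\]
which implies the lemma.
\end{proof}

\begin{lemma}\label{lem-error}
For $0<|\eta|\leq1/K$,
\[
\int_I\cR_\eta\,dt\lesssim|\eta|^{\frac\delta2}K^{-1-\frac\delta2}\,\Xi+|\eta|^\delta .
\]
\end{lemma}

\begin{proof}
In this proof $\Lambda$ and $\Lambda'$ range over $\{1,2,4,\dots\}$. Take $\phi\in C_c^\infty(-1,1)$ with integral one, and put $\psi=2\phi(2\,\cdot)-\phi$. Since $g$ is continuous,
\[
g=\phi*g+\sum_{\Lambda'}\psi_{\Lambda'}*g
\]
pointwise. Let $|\eta|\leq1/\Lambda$. The increment of $\phi*g$ under translation by $\eta$ has $B$-norm $O(\Lambda^{-1}\|g\|_B)$, which is $O(Y(\Lambda))$ by \eqref{g-B}. The increment of $\psi_{\Lambda'}*g$ has $B$-norm at most
\[
C\min\Big\{\|\psi_{\Lambda'}*g\|_B,\ \frac{\Lambda'}{\Lambda}\|(\psi')_{\Lambda'}*g\|_B\Big\}.
\]
Applying Lemma \ref{lem-dyadic} to $\psi$ and to $\psi'$, we obtain
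\begin{equation}\label{recur}
Z(\Lambda)\lesssim Y(\Lambda)+\sum_{\Lambda'}\min\Big\{1,\frac{\Lambda'}\Lambda\Big\}\Big(\theta^{-\frac12}Y(\Lambda')+(\theta/\Lambda')^{\frac\delta2}Z(\Lambda')\Big).
\end{equation}
The function $\Lambda^{\delta/4}Y(\Lambda)$ is nonincreasing, and $\Lambda^{3/4}Y(\Lambda)$ is nondecreasing because $\delta\leq\frac12$. Hence
\[
\sum_{\Lambda'}\min\{1,\Lambda'/\Lambda\}Y(\Lambda')\lesssim Y(\Lambda).
\]
By \eqref{g-B}, $(\Lambda')^{-\delta/2}Z(\Lambda')\lesssim\Xi^{1/2}Y(\Lambda')$. So \eqref{recur} shows first that $A:=\sup_\Lambda Z(\Lambda)/Y(\Lambda)$ is finite, and then that $A\lesssim\theta^{-1/2}+\theta^{\delta/2}A$. Choosing $\theta$ small gives $A\lesssim1$.

Finally, given $0<|\eta|\leq1/K$, choose $\Lambda$ with $\Lambda\leq1/|\eta|<2\Lambda$. Then $\int_I\cR_\eta\,dt\leq Z(\Lambda)^2\lesssim Y(\Lambda)^2$, and the claim follows since $\Lambda\geq K/2$.
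\end{proof}

\subsection{Proofs of Theorems \ref{theo-inter} and \ref{theo-mass}}

\begin{proof}[Proof of Proposition \ref{prop-mora}]
Assume $K\geq2/\rho$. By Lemma \ref{lem-error},
\begin{equation}\label{err}
\mathcal E:=\int\varphi_K(\eta)\int_I\Big(|\eta|P(u)+\frac{\cR_\eta}{|\eta|}\Big)dt\,d\eta\lesssim K^{-\delta}\Xi+K .
\end{equation}

{\bf Step 1. The averaged identity.} With $f=e^yg\in L^2(\R)$, we have $\cM_\eta=\frac1{2\pi}\int\sin(\eta\xi)|\widehat f(\xi)|^2d\xi$. The function $\varphi_K(\eta)\eta/\sinh\eta$ is nonnegative, nonincreasing and $O(K)$ on $(0,\infty)$. The integrals of $\sin(\eta\xi)/\eta$ over intervals in $\eta$ are uniformly bounded. By the second mean value theorem,
\[
\Big|\int_{|\eta|>\eta_0}\frac{\varphi_K(\eta)}{2\sinh\eta}\cM_\eta(t)d\eta\Big|\lesssim K M(u_0)
\]
uniformly in $t$ and $\eta_0>0$. Multiply \eqref{viri} by $\varphi_K(\eta)$, integrate over $t\in I$ and $|\eta|>\eta_0$, and let $\eta_0\to0$. Since $|\cD_\eta|\leq\|\nabla u\|_{L^2}^2$, dominated convergence gives
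\begin{equation}\label{upper}
\int_I\cD\,dt\leq\mu S(I)+C(K+\mathcal E).
\end{equation}

{\bf Step 2. Coercivity.} Let $u_K=\int\varphi_K(\eta)e^{-\eta}U_\eta u\,d\eta$. This radial function corresponds to $\varphi_K*g$. Since $0\leq\widehat\varphi\leq1$, \eqref{def-D} gives
\[
\|\nabla u_K\|_{L^2}^2\leq\cD\leq\|\nabla u\|_{L^2}^2 .
\]
Also $\|u_K\|_{L^2}\leq e^{1/K}\|u\|_{L^2}$. By \eqref{GN} and \eqref{trap},
\[
\mu P(u_K)\leq\big(e^{1/K}(1-\rho)\big)^\alpha\cD\leq e^{-\alpha\rho/2}\cD .
\]
The convexity of $z\mapsto|z|^{p+1}$ and Young's inequality give
\[
P(u)-P(u_K)\leq(p+1)\int\Gamma|g||g-\varphi_K*g|dy\lesssim\int\varphi_K(\eta)\Big(|\eta|P(u)+\frac{\cR_\eta}{|\eta|}\Big)d\eta .
\]
Therefore
\begin{equation}\label{lower}
\mu S(I)\leq e^{-\alpha\rho/2}\int_I\cD\,dt+C\mathcal E .
\end{equation}

{\bf Step 3. Conclusion.} Combining \eqref{err}, \eqref{upper} and \eqref{lower}, we find
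\[
\Xi\leq C_1\rho^{-1}(K+K^{-\delta}\Xi),
\]
where $C_1\geq1$ does not depend on $K$ or $I$. The choice $K=(2C_1/\rho)^{1/\delta}$ gives $S(I)\leq\Xi\lesssim\rho^{-1-1/\delta}$. Since $I$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-inter}]
Combine Lemma \ref{lem-trap}, Proposition \ref{prop-mora} and Lemma \ref{lem-crit}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-mass}]
Here $a=\frac{2N-2-b}{N}$. For $u_0\in H^1_\rad$, the same three results give \eqref{poly} and scattering in $H^1$.

To treat $L^2$ data, note that $(p+1,p+1)$ is $d$-admissible. Let $u,\widetilde u\in C(I,L^2_\rad)\cap L^{p+1}(I,X)$ be two solutions on an interval $I$ containing $0$. Split $I$ into intervals on which both have small $L^{p+1}_tX$ norm. Then \eqref{stri} and \eqref{nonlin} give
\[
\|u-\widetilde u\|_{L^\infty(I,L^2)\cap L^{p+1}(I,X)}\leq C\|u(0)-\widetilde u(0)\|_{L^2},
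\]
where $C$ depends only on $N$, $b$ and a bound for the two $L^{p+1}(I,X)$ norms. This proves uniqueness. Now approximate $u_0$ in $L^2$ by $H^1_\rad$ data of no larger mass. By \eqref{poly}, the corresponding solutions form a Cauchy sequence in $L^\infty([0,\infty),L^2)\cap L^{p+1}([0,\infty),X)$. The limit solves \eqref{INLS} and satisfies \eqref{poly}. As $F(u)\in L^{(p+1)'}([0,\infty),X')$, it scatters in $L^2$ by \eqref{stri}.
\end{proof}

\section{Energy-critical nonlinearity}\label{S5}

In this section $u$ is the solution in Theorem \ref{theo-ener}, and $u_\lin(t):=e^{it\Delta}u_0$. Now $\mu=1$ and $\nu\alpha=2+b$. Since $\|\nabla u(t)\|_{L^2}\leq\|\nabla W\|_{L^2}$, \eqref{radial} gives
\begin{equation}\label{V-crit}
r^2V=(r^\nu|u|)^\alpha\lesssim1,\qquad|\nabla F(u)|+r^{-1}|F(u)|\lesssim r^{-2}\big(|\nabla u|+r^{-1}|u|\big).
\end{equation}
Also $\|r^{-1}u\|_{L^2}\lesssim1$ by Hardy's inequality. These constants depend only on $N$ and $b$. We fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ for $|x|\leq\frac12$ and to $0$ for $|x|\geq1$, and write $\chi_R=\chi(\cdot/R)$.

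\subsection{A weighted Morawetz estimate}

\begin{lemma}\label{lem-mora-crit}
There is $\eps=\eps(N,b,\rho)\in(0,1)$ such that, for every compact interval $J\subset[0,T^*)$,
\[
\int_J\int\frac{|u|^2}{|x|^{2+\eps}}dxdt\lesssim_\rho|J|^{1-\frac\eps2}.
\]
\end{lemma}

\begin{proof}
For $0<r_0<R$, let $\zeta=(r_0^2+r^2)^{-\eps/4}\chi_R$, $m=\zeta^2$ and $m_j=(r\partial_r)^jm$. Then
\[
|m_1|+|m_2|+|m_3|\lesssim\eps m+R^{-\eps},\qquad r|\nabla\zeta|\lesssim\eps\zeta+R^{-\eps/2}.
\]
Put $\cM(t)=\ima\int m\,\overline u\,x\cdot\nabla u\,dx$, so that $|\cM|\lesssim R^{2-\eps}$. The localized virial identity \cite[Section 4.3]{DMS}, for the radial weight whose gradient is $mx$, reads
\[
\frac{d\cM}{dt}=2\int m\big(|\nabla u|^2-V|u|^2\big)dx+\int m_1\Big(2|\nabla u|^2-\frac{\alpha V|u|^2}{p+1}\Big)dx-\frac12\int\Delta(Nm+m_1)|u|^2dx .
\]
Here $|\Delta(Nm+m_1)|\lesssim r^{-2}(|m_1|+|m_2|+|m_3|)$.

Let $D=\|\nabla(\zeta u)\|_{L^2}$. By Hardy's inequality, $\|r^{-1}\zeta u\|_{L^2}\lesssim D$, and hence
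\[
\big|\|\zeta\nabla u\|_{L^2}-D\big|\lesssim\eps D+R^{-\eps/2}.
\]
By H\"older's inequality, \eqref{GN} and \eqref{trap},
\[
\int mV|u|^2dx\leq P(u)^{\frac\alpha{p+1}}P(\zeta u)^{\frac2{p+1}}\leq(1-\rho)^\alpha D^2 .
\]
Together with \eqref{V-crit}, these bounds give
\[
\frac{d\cM}{dt}\geq2\big(1-(1-\rho)^\alpha-C\eps\big)D^2-C_\eps R^{-\eps}.
\]
Fix $\eps$ so small that the coefficient of $D^2$ is positive. Integrating over $J$ and letting $r_0\to0$, we get
\[
\int_J\int_{|x|\leq R/2}|x|^{-2-\eps}|u|^2dxdt\lesssim_\rho R^{2-\eps}+|J|R^{-\eps}.
\]
The region $|x|\geq R/2$ contributes $O(|J|R^{-\eps})$. Now take $R=|J|^{1/2}$.
\end{proof}

\subsection{Chains of bubbles}
Let $\eta>0$ be a small number depending only on $N$ and $b$, and let $L=\eta^{-32}$. We call $(t,r)\in[0,T^*)\times(0,\infty)$ a \emph{bubble} if $r^\nu|u(t,r)|\geq\eta$. We say that $(t',r')$ \emph{precedes} $(t,r)$ if
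\[
L^{-1}r^2\leq t-t'\leq Lr^2,\qquad L^{-1}r\leq r'\leq Lr .
\]

\begin{lemma}\label{lem-pred}
If $\eta$ is small enough, every bubble $(t,r)$ with $r^\nu|u_\lin(t,r)|<\eta/2$ is preceded by a bubble.
\end{lemma}

\begin{proof}
The constants below depend only on $N$ and $b$, so by scaling we may take $r=1$. Suppose that no bubble precedes $(t,1)$. Let $\tau_0=\eta^{16}$, and write
\[
u(t)-u_\lin(t)=i\int_0^te^{i\tau\Delta}F(u(t-\tau))d\tau=w_1+w_2+w_3,
\]
where the three terms correspond to $\tau\leq\tau_0$, $\tau_0<\tau<\tau_0^{-1}$ and $\tau\geq\tau_0^{-1}$.

{\bf Step 1. Estimate of $w_1$.} With $\tau_1=\min\{t,\tau_0\}$, we have $w_1=u(t)-e^{i\tau_1\Delta}u(t-\tau_1)$. Thus $\|w_1\|_{\dot H^1}\lesssim1$. Since $\|F(u)\|_{\dot H^{-1}}\lesssim\||x|F(u)\|_{L^2}\lesssim1$, we also have $\|w_1\|_{\dot H^{-1}}\lesssim\tau_0$. Hence $\|w_1\|_{L^2}\lesssim\tau_0^{1/2}$, and \eqref{radial} gives $|w_1(1)|\lesssim\tau_0^{1/4}=\eta^4$.

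{\bf Step 2. Estimate of $w_3$.} For $\tau\geq1$ take $R=\tau^{3/4}$. By \eqref{V-crit},
\[
\|\chi_RF(u)\|_{L^1}\lesssim R^\nu,\qquad\|\nabla((1-\chi_R)F(u))\|_{L^2}\lesssim R^{-2}.
\]
The dispersive estimate and \eqref{radial} with $s=1$ yield
\[
|e^{i\tau\Delta}F(u)|(1)\lesssim\tau^{-1-\nu}R^\nu+R^{-2}\lesssim\tau^{-9/8},
\]
because $\nu\geq\frac12$. So $|w_3(1)|\lesssim\tau_0^{1/8}=\eta^2$.

{\bf Step 3. Estimate of $w_2$.} At radius $s$, we have $|F(u)|=s^{-\nu-2}(s^\nu|u|)^p$. By \eqref{kernel},
\[
|e^{i\tau\Delta}F(u(t-\tau))|(1)\lesssim\frac1\tau\int_0^\infty\min\Big\{\frac s\tau,\frac\tau s\Big\}^{\frac12}\big(s^\nu|u(t-\tau,s)|\big)^p\frac{ds}{s}.
\]
For $\tau_0<\tau<\tau_0^{-1}$ and $\tau_0^2\leq s\leq\tau_0^{-2}$, the point $(t-\tau,s)$ precedes $(t,1)$, so it is not a bubble. The integral is therefore $O(\eta^p+\tau_0^{1/2})$. It follows that $|w_2(1)|\lesssim(\eta^p+\eta^8)\log(1/\eta)$.

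Since $p>1$, the sum of the three bounds is less than $\eta/2$ for small $\eta$. This contradicts $|u(t,1)|\geq\eta$.
\end{proof}

In the next two lemmas, constants may also depend on $\eta$ and $\rho$.

\begin{lemma}\label{lem-mass}
Let $w$ be $u$ or $u_\lin$. For every $A\geq1$ there is $A'\geq2$ with the following property. If $s,t\in[0,T^*)$, $r^\nu|w(t,r)|\geq\eta/2$ and $|s-t|\leq Ar^2$, then $\|w(s)\|_{L^2(|x|\leq A'r)}\gtrsim r$.
\end{lemma}

\begin{proof}
The function $y\mapsto e^{\nu y}w(t,e^y)$ is bounded in $H^1(\R)$, and hence uniformly H\"older continuous. Thus $\|w(t)\|_{L^2(|x|\leq r)}\geq cr$. The identity
\[
\frac d{dt}\|\chi_Rw\|_{L^2}^2=4\ima\int\chi_R\overline w\,\nabla\chi_R\cdot\nabla w\,dx
\]
shows that $\|\chi_Rw\|_{L^2}$ is Lipschitz in time with constant $C/R$. Take $R=A'r$, with $A'$ so large that $CA/A'\leq c/2$.
\end{proof}

\begin{lemma}\label{lem-chain}
Let $(t_k,r_k)$, $0\leq k\leq n$, be bubbles such that $(t_{k+1},r_{k+1})$ precedes $(t_k,r_k)$ for each $k<n$. Then $n\lesssim1$, $r_n\sim r_0$, and $t_0-t_n\lesssim r_0^2$.
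\end{lemma}

\begin{proof}
By Lemma \ref{lem-mass}, $\int|x|^{-2-\eps}|u(s)|^2dx\gtrsim r_k^{-\eps}$ for $s\in[t_{k+1},t_k]$. For $i<j$, Lemma \ref{lem-mora-crit} then gives
\[
(t_i-t_j)\Big(\max_{i\leq k\leq j}r_k\Big)^{-\eps}\lesssim(t_i-t_j)^{1-\frac\eps2},
\]
that is,
\begin{equation}\label{block}
t_i-t_j\lesssim\max_{i\leq k\leq j}r_k^2 .
\end{equation}

Let $r_{\min}$ and $r_{\max}$ be the smallest and the largest radius in the chain, and let $i$ be an index with $r_i=r_{\min}$. Consider the integers $l\geq0$ for which $R_l:=L^lr_{\min}\leq r_{\max}$. Move from $i$ towards an index where $r_{\max}$ is attained, and stop at the first $k$ with $r_k\geq R_l$. All radii met on the way are at most $LR_l$. By \eqref{block}, $|t_k-t_i|\lesssim r_k^2$. Lemma \ref{lem-mass} now gives
\[
R_l^{-2}\int_{|x|\leq AR_l}|u(t_i)|^2dx\gtrsim1,
\]
with $A$ independent of $l$ and of the chain. Since $\sum_lR_l^{-2}\mathbf 1_{|x|\leq AR_l}\lesssim|x|^{-2}$, Hardy's inequality bounds the number of such $l$. Hence $r_{\max}\lesssim r_{\min}$. Finally, $nL^{-1}r_{\min}^2\leq t_0-t_n\lesssim r_{\max}^2$ by \eqref{block}.
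\end{proof}

\subsection{Proof of Theorem \ref{theo-ener}}
We recall that, for $N\geq3$, solutions of $i\partial_tw+\Delta w=G_1+G_2$ on an interval containing $t_0$ satisfy
\begin{equation}\label{kato}
\|w\|_{L^q_tL^m_x}+\||x|^{-1}w\|_{L^2_{t,x}}\lesssim\|w(t_0)\|_{L^2}+\||x|G_1\|_{L^2_{t,x}}+\|G_2\|_{L^{\tilde q'}_tL^{\tilde m'}_x}
\end{equation}
for all $N$-admissible pairs $(q,m)$ and $(\tilde q,\tilde m)$. This combines the homogeneous and inhomogeneous smoothing estimates of Kato and Yajima \cite{KY} with the Strichartz estimates; the mixed terms come from the Christ--Kiselev lemma.

{\bf Step 1. A lower bound for the radii of bubbles.} Let $q_1=\frac{2(N+2)}{N-2}$ and $\Theta(t)=\|u_\lin(t)\|_{L^{q_1}}^{q_1}$. By the Strichartz and Sobolev inequalities, $\Theta\in L^1(\R)$.

Let $(t,r)$ be a bubble. Apply Lemma \ref{lem-pred} repeatedly, for as long as its hypothesis holds. By Lemma \ref{lem-chain}, this process stops, at a point $(t',r')$ with
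\[
(r')^\nu|u_\lin(t',r')|\geq\eta/2,\qquad r'\sim r,\qquad|t-t'|\lesssim r^2 .
\]
By Lemma \ref{lem-mass} and H\"older's inequality,
\[
r\lesssim\|u_\lin(t)\|_{L^2(|x|\leq Cr)}\lesssim r^{\frac N2-\frac N{q_1}}\Theta(t)^{\frac1{q_1}}.
\]
This means that $r^{-2}\leq C_2\Theta(t)$, with $C_2=C_2(N,b,\rho,\eta)$. Define $\lambda(t)=(C_2\Theta(t))^{-1/2}$, which lies in $(0,\infty)$ for almost every $t$. We have shown that
\begin{equation}\label{small-V}
|x|^2V(t,x)\leq\eta^\alpha\quad\text{for }|x|<\lambda(t),\qquad\int_0^{T^*}\lambda(t)^{-2}dt<\infty .
\end{equation}

{\bf Step 2. Space-time bounds.} Write $F(u)=F_1+F_2$, where $F_1=\chi_{\lambda(t)}F(u)$. By \eqref{V-crit} and \eqref{small-V},
\[
\|F_2\|_{H^1}\lesssim\lambda^{-2}\|u\|_{H^1},\qquad\||x|F_1\|_{L^2}\leq\eta^\alpha\||x|^{-1}u\|_{L^2}.
\]
Next apply \eqref{hardy} to $G=\chi_\lambda|u|^\alpha u$, with $m=2$ and $c=2b+2$. This gives
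\[
\||x|\nabla F_1\|_{L^2}\lesssim\||x|^{b+1}\nabla G\|_{L^2}\lesssim\eta^\alpha\||x|^{-1}\nabla u\|_{L^2}+\lambda^{-1}.
\]
The constants in these three bounds depend only on $N$ and $b$. For $T<T^*$, set
\[
\mathcal A(T)=\||x|^{-1}u\|_{L^2([0,T]\times\R^N)}+\||x|^{-1}\nabla u\|_{L^2([0,T]\times\R^N)}.
\]
This is finite by \eqref{kato}, since $F(u)\in L^{q_*'}([0,T],W^{1,m_*'})$. Using \eqref{kato} again, with $(\tilde q,\tilde m)=(\infty,2)$, we obtain
\[
\mathcal A(T)\leq C(u_0,\eta)+C(N,b)\eta^\alpha\mathcal A(T).
\]
We take $\eta$ small enough from the start that $C(N,b)\eta^\alpha\leq\frac12$. Then $\mathcal A(T)$ is bounded independently of $T$. Consequently,
\[
|x|F_1,\ |x|\nabla F_1\in L^2([0,T^*)\times\R^N),\qquad F_2\in L^1([0,T^*),H^1).
\]

{\bf Step 3. Conclusion.} By \eqref{kato}, $u\in L^{q_*}([0,T^*),W^{1,m_*})$, so $T^*=\infty$. Applied on $[t_1,t_2]$ with $(q,m)=(\infty,2)$, the same estimate shows that
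\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\to0\qquad\text{as }t_1,t_2\to\infty .
\]
Thus $u$ scatters in $H^1$. \qed

\end{document}
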